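\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{{\bf T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A Formula for Pattern Equivariant Mass Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelly and Sadun showed that the top \v Cech cohomology of a tiling space
decides whether two pattern equivariant mass distributions are related by a
bounded, a weakly pattern equivariant, or a strongly pattern equivariant
transport. We give a short, elementary proof. One explicit formula produces
the transport in all three cases. The argument needs no marriage theorem and
no composition of transports, and it allows the distributions to vanish on
some tiles.
\end{abstract}

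\maketitle

\section{Introduction and Results}\label{Intro}

When can one distribution of mass in $\R^n$ be rearranged into another without
moving anything very far? For discrete sets of unit masses, the Hall Marriage
Theorem answers this by comparing the points of one set in a region with the
points of the other in a neighborhood of that region. When one set is a
lattice, Laczkovich \cite{L} turned this into a comparison of discrepancy with
perimeter. See \cite{ST} for the extension to measures and \cite{SS} for a
recent survey.

For densities $f_1$ and $f_2$, a {\em transport} is a measurable function
$b\ge 0$ on $\R^n\times\R^n$ with
\[
\int b(x,y)\,dy=f_1(x),\qquad \int b(x,y)\,dx=f_2(y).
\]
It is {\em bounded} if, for some $r$, it vanishes wherever $|x-y|>r$. If $f_1$
and $f_2$ can be read off from the local patterns of a tiling $\T$, it is
natural to ask that $b$ can be too, either exactly or to any prescribed
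accuracy. Such transports are called strongly and weakly {\em pattern
equivariant} (PE), respectively.

An example from \cite{KS} is worth keeping in mind. In a Fibonacci tiling, with
tile lengths $\phi=(1+\sqrt5)/2$ and $1$, let $f_1$ consist of a unit of mass on
each long tile, and let $f_2$ consist of mass $\phi$ on each short tile. Here
there is a weakly PE transport but no strongly PE one.

Each distribution $f_i$ determines a class $[f_i]$ in the top \v Cech
cohomology $\check H^n(\Omega_\T,\R)$ of the hull of $\T$. Our purpose is to
give a simpler proof of the main theorem of \cite{KS}. Its terms are defined in
Section \ref{Background}.

\begin{thm}[{Kelly and Sadun \cite[Theorem 1.3]{KS}}]\label{Main}
Let $\T$ be a repetitive, aperiodic tiling of $\R^n$ with finite local
complexity, and let $f_1$, $f_2$ be strongly PE mass distributions. Then $f_1$
can be carried to $f_2$
\begin{enumerate}
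\item by a bounded transport if and only if $[f_1]-[f_2]$ is well-balanced;
\item by a weakly PE transport if and only if $[f_1]-[f_2]$ is asymptotically
negligible;
\item by a strongly PE transport if and only if $[f_1]=[f_2]$.
\end{enumerate}
\end{thm}

The difficulty is to construct the transports, and \cite{KS} does this in two
different ways. For statements 2 and 3, the mass is concentrated at points,
pushed along a flow in many small steps, and spread out again. For statement 1,
a geometric estimate on neighborhoods of arbitrary patches, whose details are
omitted there, is fed into a marriage theorem for measures. (The appendix of
\cite{ST} proves such a marriage theorem, and the estimate in Laczkovich's
setting.)

We replace both constructions by one. Group the tiles into large cubical
blocks. A block holds more mass than a bounded flow can remove through its
boundary, so the whole flow can be executed in a single move. Averaging over
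the position of the grid gives formula (\ref{formula}), which inherits
whatever equivariance the flow has. The only geometric estimate concerns a
single cube, and the flow needed for statement 1 is found by minimizing a sum
of squares. We also drop the assumption of \cite{KS} that the $f_i$ are
positive, so the Fibonacci example is covered as it stands.

Several ingredients have precedents. The reformulation in terms of cochains and
the passage from a transport to its flux are from \cite{KS}. Playing the volume
of large cubes against their surface goes back to Laczkovich \cite{L}. Marks
and Unger \cite{MU} use large blocks to turn a bounded flow into an
equidecomposition, and at a different stage they average flows over all
positions of a grid. Our construction combines these two devices, applying the
average to the transports themselves. Proposition \ref{WB} is a known form of
the max-flow min-cut principle \cite{G,BW,W}, recorded as folklore in
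\cite[Section 3]{MU}. We prove it directly, by a quadratic minimization of a
kind familiar from finite network optimization (compare \cite{F}).

Section \ref{Background} fixes the definitions. Section \ref{Criterion}
contains the entire proof, followed by the Fibonacci example.

\section{Background}\label{Background}

We follow the conventions of \cite{KS}; a general reference is
\cite{SadunBook}. The tiles of $\T$ are labeled convex polytopes meeting full
face to full face, and a {\em patch} is any finite set of tiles. Finite local
complexity (FLC) means that there are finitely many patches of any bounded
diameter, up to translation. Repetitivity means that each patch has a translate
in every sufficiently large ball. Let $D$ be the largest diameter of a tile,
and let $p(t)$ be the barycenter of the tile $t$. A point common to several
tiles is assigned to the one whose barycenter is lexicographically first.

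A function $g$ on $\R^n$ is {\em strongly PE} if there is an $R$ such that
$g(x)=g(x')$ whenever $\T-x$ and $\T-x'$ have the same tiles meeting the ball
$B_R(0)$. Uniform limits of strongly PE functions are {\em weakly PE}. The same
definitions apply to real cellular cochains, with each cell located at its
barycenter. By FLC, both kinds of PE cochain are bounded. We write $\|\cdot\|$
for the supremum norm.

Only cochains of degrees $n$ and $n-1$ will occur. An $n$-cochain $\alpha$ is a
function on tiles, and $\alpha(P)$ is its sum over the patch $P$. Call two
tiles {\em adjacent} if they share a {\em face}, meaning an $(n-1)$-cell. We
view an $(n-1)$-cochain $\beta$ as a flow: for adjacent $s$ and $t$, the number
$\beta(s,t)=-\beta(t,s)$ is its value on their common face, oriented as part of
the boundary of $s$. Let $\partial P$ be the set of adjacent pairs $(s,t)$ with
$s\in P$ and $t\notin P$. The coboundary then satisfies
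\begin{equation}\label{Stokes}
\delta\beta(P)=\sum_{(s,t)\in\partial P}\beta(s,t).
\end{equation}

The following standard theorem serves only to name the cohomology classes.

\begin{thm}[\cite{KP,SadunInteger}]\label{Cech}
The group $\check H^n(\Omega_\T,\R)$ is canonically isomorphic to the space of
strongly PE $n$-cochains modulo the coboundaries of strongly PE
$(n-1)$-cochains.
\end{thm}

The class of a strongly PE $n$-cochain $\alpha$ is {\em asymptotically
negligible} if $\alpha=\delta\beta$ for a weakly PE $\beta$. It is
{\em well-balanced} if there is a $K>0$ such that
\begin{equation}\label{balanced}
|\alpha(P)|\le K\,\#\partial P\qquad\text{for every patch }P.
\end{equation}
Neither property changes when the coboundary of a strongly PE cochain is added
to $\alpha$. In \cite{KS} the right side of (\ref{balanced}) is
$c_1+c_2|\partial P|$, with $|\partial P|$ the area of the boundary. This is
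equivalent, since faces have finitely many possible areas and
$\#\partial P\ge1$ for nonempty $P$.

A {\em strongly PE mass distribution} is a non-negative, locally integrable,
strongly PE function that is not almost everywhere zero. Given two of them, let
$\alpha_i(t)=\int_t f_i$. This is a strongly PE cochain, and $[f_i]$ is its
class.

Finally, a bounded transport $b$ is {\em strongly} or {\em weakly PE} if, for
all compact $A,B\subset\R^n$, the continuous function
\[
b_{A,B}(x)=\iint_{(x+A)\times(x+B)}b
\]
has that property.\footnote{In \cite{KS} the second set is $y+B$; we have
absorbed the offset $y-x$ into $B$. Strong equivariance is also described there
pointwise. The transports we construct satisfy the pointwise condition in the
strong case, and our approximations are uniform in the offset, so the proof
applies to each of these formulations.}

\section{The Cohomological Criterion}\label{Criterion}

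The {\em block} of a cube $C=z+[0,L)^n$ is the patch of tiles whose barycenters
lie in $C$.

\begin{lem}\label{Blocks}
For every $K$ there is an $L$ such that the block $P$ of any cube of side $L$
satisfies $\alpha_i(P)>K\,\#\partial P$ for $i=1,2$.
\end{lem}

\begin{proof}
The strongly PE cochain $\alpha_i$ takes some value $a_i>0$. By repetitivity,
every cube of some fixed side $\ell$ contains a tile where it takes this value,
so $\alpha_i(P)\ge a_i\lfloor L/\ell\rfloor^n$. On the other hand, if
$(s,t)\in\partial P$, then $s\cup t$ meets both the cube and its complement, and
so lies within $2D$ of the surface of the cube. That region has volume
$O(L^{n-1})$, so FLC gives $\#\partial P=O(L^{n-1})$, uniformly in the position
of the cube. Take $L$ large.
\end{proof}

For positive distributions, the next statement is \cite[Theorem 3.2]{KS}.

\begin{thm}\label{Flows}
A bounded, weakly PE, or strongly PE transport from $f_1$ to $f_2$ exists if
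and only if $\alpha_1-\alpha_2=\delta\beta$ for a cochain $\beta$ that is,
respectively, bounded, weakly PE, or strongly PE.
\end{thm}

\begin{proof}
{\em From a cochain to a transport.} Given $\beta$, choose $L$ by Lemma
\ref{Blocks} with $K=1+\|\beta\|$. For $z\in\R^n/L\Z^n$, the grid of cubes with
vertices $z+L\Z^n$ partitions the tiles into blocks. Write $a^+=\max(a,0)$, and
for distinct blocks $P$ and $Q$ of this partition put
\begin{equation}\label{matrix}
m(P,Q)=\sum_{\substack{(s,t)\in\partial P\\ t\in Q}}\beta(s,t)^+,
\qquad
m(P,P)=\alpha_1(P)-\sum_{(s,t)\in\partial P}\beta(s,t)^+.
\end{equation}
Thus each block sends its neighbors what the flow prescribes, and keeps the
rest. These numbers are non-negative by the choice of $L$. Clearly
$\sum_Q m(P,Q)=\alpha_1(P)$. Since $\beta(s,t)^+-\beta(t,s)^+=\beta(s,t)$,
equation (\ref{Stokes}) gives
\[
\sum_Q m(Q,P)=\alpha_1(P)-\delta\beta(P)=\alpha_2(P).
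\]
With $P$ and $Q$ denoting the blocks that contain $x$ and $y$, define
\begin{equation}\label{formula}
\begin{split}
b_z(x,y)&=m(P,Q)\,\frac{f_1(x)}{\alpha_1(P)}\,\frac{f_2(y)}{\alpha_2(Q)},\\
b(x,y)&=\frac1{L^n}\int_{\R^n/L\Z^n}b_z(x,y)\,dz.
\end{split}
\end{equation}
(For $x$ and $y$ in given tiles, the integrand is $f_1(x)f_2(y)$ times a step
function of $z$.) The two sums just computed say that each $b_z$ is a transport
from $f_1$ to $f_2$. It vanishes unless $P$ and $Q$ touch, and hence vanishes
for $|x-y|>r:=2\sqrt n\,L+4D$. The average $b$ is therefore a bounded transport
from $f_1$ to $f_2$.

Suppose that $\beta$ is strongly PE. The value $b_z(x,y)$ is computed from
$y-x$, from $z-x$, and from $\T$, $f_1$, $f_2$ and $\beta$ within distance $r$
of $x$. So if $\T$ has the same pattern around $x$ and $x+v$, out to a large
enough fixed radius, then
\[
b_{z+v}(x+v,y+v)=b_z(x,y)\qquad\text{for all }y\text{ and }z.
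\]
Integrating over $z$ gives $b(x+v,y+v)=b(x,y)$, so $b$ is strongly PE.

Suppose that $\beta$ is weakly PE, and pick a strongly PE $\beta'$ with
$\|\beta-\beta'\|\le\epsilon$. Using $\beta'$ in (\ref{matrix}) and
(\ref{formula}), with the same $L$, gives a function $b'$. Each $b'_{A,B}$ is
strongly PE by the previous paragraph, which made no use of the equation
$\delta\beta=\alpha_1-\alpha_2$. Each $m(P,Q)$ has changed by at most
$\epsilon\,\#\partial P\le\epsilon\,\alpha_1(P)$, and $\alpha_2(Q)\ge1$, so
\[
|b(x,y)-b'(x,y)|\le\epsilon\,f_1(x)f_2(y).
\]
The integrals of $f_1$ and $f_2$ over translates of $A$ and $B$ are uniformly
bounded. Hence $b'_{A,B}\to b_{A,B}$ uniformly as $\epsilon\to0$, and $b$ is
weakly PE.

\smallskip

{\em From a transport to a cochain.} Let $b$ be any transport from $f_1$ to
$f_2$ that vanishes for $|x-y|>r$. For each ordered pair of tiles $s,t$ at
distance at most $r$, choose a segment from the interior of $s$ to the interior
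of $t$ that misses all cells of dimension less than $n-1$; a generic segment
will do. Make the choice once for each translation class of the pair together
with the patch within $r+2D$ of $p(s)$. Let $\gamma_{st}$ be the unit flow
through the faces that the segment crosses, so that
$\delta\gamma_{st}=1_s-1_t$. Put
\[
\mu(s,t)=\iint_{s\times t}b,\qquad \beta=\sum_{s,t}\mu(s,t)\,\gamma_{st}.
\]
On any face, only a uniformly bounded number of nearby pairs contribute, and
$0\le\mu\le\|\alpha_1\|$. Thus $\beta$ is bounded, and
\[
\delta\beta=\sum_{s,t}\mu(s,t)(1_s-1_t)=\alpha_1-\alpha_2.
\]
Now $\mu(s,t)=b_{A,B}(p(s))$, where $A=s-p(s)$ and $B=t-p(s)$, and by FLC only
finitely many pairs $(A,B)$ occur. If these functions $b_{A,B}$ are strongly
PE, so is $\beta$. If they are weakly PE, replacing them by strongly PE uniform
approximations yields strongly PE uniform approximations to $\beta$.
\end{proof}

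\begin{prop}\label{WB}
A bounded $n$-cochain $\alpha$ satisfies (\ref{balanced}) if and only if
$\alpha=\delta\beta$ for some $\beta$ with $\|\beta\|\le K$.
\end{prop}

\begin{proof}
If $\beta$ exists, then (\ref{balanced}) follows from (\ref{Stokes}).
Conversely, assume (\ref{balanced}) and list the tiles as $t_1,t_2,\dots$. The
cochains with $\|\beta\|\le K$ form a countable product of compact intervals,
on which the series
\[
E(\beta)=\sum_j 2^{-j}\big(\alpha(t_j)-\delta\beta(t_j)\big)^2
\]
converges uniformly. So $E$ is continuous and has a minimizer $\beta$. Let
$u(t_j)=2^{-j}(\alpha(t_j)-\delta\beta(t_j))$. We must show that $u=0$.

If not, then after changing the signs of $\alpha$ and $\beta$ if necessary, $u$
is positive somewhere. As $u(t_j)\to0$, it attains its maximum on a finite,
nonempty set $P$ of tiles. For $(s,t)\in\partial P$, the derivative of $E$ with
respect to the coordinate $\beta(s,t)$ is $2u(t)-2u(s)<0$, so minimality forces
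$\beta(s,t)=K$. But $u>0$ on $P$, and hence
\[
\alpha(P)>\delta\beta(P)=K\,\#\partial P,
\]
contrary to (\ref{balanced}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Consider the equation $\delta\beta=\alpha_1-\alpha_2$. By Proposition \ref{WB},
it has a bounded solution exactly when $[f_1]-[f_2]$ is well-balanced. By
definition, it has a weakly PE solution exactly when $[f_1]-[f_2]$ is
asymptotically negligible, and a strongly PE solution exactly when
$[f_1]=[f_2]$. Theorem \ref{Flows} turns these three facts into statements 1, 2
and 3.
\end{proof}

In the Fibonacci example everything is explicit. Take the tiling whose vertices
are the points $k\phi+l$ with $k,l\in\Z$ and $0\le k-l\phi<1+\phi$, and define a
$0$-cochain by $\beta(k\phi+l)=k-l\phi$. It rises by $1$ across a long tile and
falls by $\phi$ across a short one, so $\delta\beta=\alpha_1-\alpha_2$. Its
successive values are an orbit of an irrational rotation of $\R/(1+\phi)\Z$, so
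its minimum over the vertices within $R$ of $x$ tends to $0$ as $R\to\infty$,
uniformly in $x$. The difference between $\beta(x)$ and this minimum can be
read off from the tiles near $x$. Thus $\beta$ is weakly PE, and
(\ref{formula}) is a weakly PE transport.

\section{Concluding Remarks}

Aperiodicity played no part in Section \ref{Criterion}. Repetitivity was used
only in Lemma \ref{Blocks}, to ensure that a large cube holds mass proportional
to its volume. For positive distributions, FLC already guarantees this.

The one non-constructive step is the choice of a minimizer in Proposition
\ref{WB}. The function being minimized depends on an enumeration of the tiles,
and there is no reason for the minimizer to be equivariant. Kelly and Sadun
conjecture that a weakly PE solution exists whenever a bounded one does, and
they prove this for $n=1$ and for canonical cut-and-project tilings of
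codimension one \cite[Conjecture 1.4 and Theorem 1.5]{KS}. That question is
separate from Theorem \ref{Main}, and we have not addressed it.

\end{document}
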